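\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\eo}{\mathsf E_0}
\newcommand{\rE}{\mathrel{\mathsf E}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\forc}{\mathrel{\mathrm{forc}}}
\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\dn}{2^\omega}
\newcommand{\res}{{\restriction}}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
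\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\sq}{\subseteq}

\begin{document}

\title[Groszek--Laver families of $\eo$-classes]
{Groszek--Laver families of $\eo$-classes and their Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 03E35; Secondary 03E45, 20E18}
\keywords{Forcing, ordinal definability, Groszek--Laver pair,
projective profinite group, Leibniz--Mycielski axiom}

\begin{abstract}
The Galois group of the $\eo$-classes that belong to finite
ordinal-definable sets is shown in ZFC to be projective, and every
projective profinite group is realized in this way in a generic extension.
For each $n\ge2$, a minimal extension of $\rL$ is defined in which every
countable structure of $\rL$ is the ordinal-definable structure of a
family of $\eo$-classes with $\Pi^1_n$ union, and $\Pi^1_n$ cannot be replaced
by $\Sigma^1_n$. The trivial group leads to a model of
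$\mathrm{ZFC}+\rV\ne\mathrm{HOD}$ in which the Leibniz--Mycielski axiom holds.
\end{abstract}

\maketitle

\section{Introduction}

Call a set \emph{algebraic} if it belongs to a finite $\OD$
(ordinal-definable) set; see \cite{hl}. Algebraic reals are $\OD$, but
algebraic sets of reals need not be. In their work on finite groups of
$\OD$-conjugates, Groszek and Laver \cite{gl} found a model with an $\OD$
pair of non-$\OD$ degrees of constructibility. Golshani, Kanovei and
Lyubetsky \cite{gkl} named such pairs \emph{Groszek--Laver pairs}, and
constructed an extension of $\rL$ with a Groszek--Laver pair of
$\eo$-classes whose union is $\Pi^1_2$. (Here $x\Eo y$ means that
$x,y\in\dn$ differ in finitely many places.) Kanovei and Lyubetsky
\cite{kl20} then obtained, for each $n\ge3$, a model in which a $\Pi^1_n$
$\eo$-class splits into a Groszek--Laver pair, while countable $\Sigma^1_n$
sets have only $\OD$ elements.

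We ask which symmetries, other than that of a pair, an $\OD$ family of
$\eo$-classes can have, and how different families constrain each other.
All finite families are described by one group. Let $\cA$ be the set
of algebraic $\eo$-classes, and let $\Gal(\eo)$ be the group of permutations
of $\cA$ that preserve all $\OD$ relations $R\sq\cA^k$, $k<\omega$, with
the topology of pointwise convergence. This group is profinite. A
Groszek--Laver pair of $\eo$-classes is an orbit of size two.

A profinite group $\Gamma$ is \emph{projective} if, for every epimorphism
$q:H\to G$ of finite groups and every continuous homomorphism
$\phi:\Gamma\to G$, there is a continuous homomorphism $\psi:\Gamma\to H$
with $q\psi=\phi$; see \cite[Chapter 22]{fj}. In a generic extension, a
profinite group of the ground model is reinterpreted as the inverse limit
of the same system of finite quotients.

\begin{theorem}\label{mt1}
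\begin{enumerate}
\item[(i)] It is provable in\/ {\rm ZFC} that $\Gal(\eo)$ is projective.
\item[(ii)] Conversely, for every projective profinite group $\Gamma$ there
is a set-generic extension of the universe in which $\Gal(\eo)\cong\Gamma$.
\end{enumerate}
\end{theorem}

Over $\rL$ the examples can be placed exactly at any projective level, and
they need not be finite. Suppose that a group acts on a set $I$. An $\OD$
set $W$ is an \emph{$\OD$ copy} of the action if there is a bijection
$I\to W$ which, for every $k\ge1$, carries each orbit in $I^k$ onto a
minimal non-empty $\OD$ set. Thus two tuples from $W$ have the same $\OD$
properties iff they come from the same orbit. An $\OD$ copy of a structure
$M$ is an $\OD$ copy of the action of $\Aut(M)$ on $M$.

\begin{theorem}\label{mt2}
Let $n\ge2$. There is a CCC extension $\rL[a]$ of\/ $\rL$, by a real of
minimal degree, in which the following holds for every Borel equivalence
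relation $\mathsf E$ on $\dn$ coded in $\rL$.
\begin{enumerate}
\item[(i)] If\/ $\mathsf E$ is not smooth, then every structure $M$ which is
countable in $\rL$ has an $\OD$ copy consisting of\/ $\mathsf E$-classes whose
union is $\Pi^1_n$ in a constructible parameter. No parameter is needed if
$M$ is finite and $\mathsf E$ is $\Delta^1_1$.
\item[(ii)] If a set is $\Sigma^1_n$ in a constructible parameter and meets
only countably many $\mathsf E$-classes, then each of these classes has a
constructible element, and so is $\OD$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{gkl} is the case of (i) where $n=2$,
$\mathsf E=\eo$, and $M$ is a two-element set with no structure. Part (i)
also covers every finite permutation group, an infinite set of fully
indiscernible classes, and a set of classes ordered like the rationals.

\begin{theorem}\label{mt3}
Let $n\ge2$, and let $\Gamma$ be, in $\rL$, a second countable projective
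profinite group, coded by a real $p$ as in Section~\ref{box}. There is a
CCC extension $\rL[a]$, by a real of minimal degree, in which
Theorem~\ref{mt2}(ii) holds, the $\eo$-class of $a$ is a $\Pi^1_n(p)$ set
without $\OD$ elements, and
\begin{enumerate}
\item[(i)] every continuous action of\/ $\Gamma$ on a finite set has an $\OD$
copy consisting of\/ $\eo$-classes whose union is $\Pi^1_n(p)$;
\item[(ii)] every finite $\OD$ set, of elements of any rank, is in an $\OD$
bijection with one of these copies, and $\Gal(\eo)\cong\Gamma$;
\item[(iii)] if\/ $\Gamma$ is trivial, then for any sets $y\ne y'$ there is an
$\OD$ set containing $y$ but not $y'$.
\end{enumerate}
\end{theorem}

By reflection, the conclusion of (iii) is equivalent to the
Leibniz--Mycielski axiom LM studied by Enayat \cite{ena}. So
$\mathrm{ZFC}+\mathrm{LM}+\rV\ne\mathrm{HOD}$ is consistent relative to ZFC.
This is recorded as an open problem in \cite{ek}, where Solovay's theorem that
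LM fails in the Sacks extension is presented.

Our forcing descends from Jensen's forcing \cite{jen} through its
$\eo$-invariant versions in \cite{kl15,gkl}. The auxiliary forcing relation
that controls the projective level is adapted from \cite{kl18}, and goes
back to Harrington. Two features are different here. First, the conditions
have to keep the range of a fixed cocycle on $\eo$ dense in a given group;
the splitting by parity in \cite{kl20} is the prototype. Second, the forcing is
generated by one almost decreasing $\omega_1$-sequence of conditions, so that
no product is needed. This was suggested by the analysis of $\eo$-large
forcing in \cite[Section 7.1]{ksz}; a related unpublished model of Zapletal
is reported in \cite{kl15}. Theorem~\ref{mt1}(i) is a definable form of the
classical fact that cocycles on hyperfinite relations lift along group
extensions; compare \cite{fm}. Theorem~\ref{mt1} as a whole parallels the
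description, by Ax and Lubotzky--van den Dries, of the absolute Galois
groups of pseudo algebraically closed fields \cite{fj}.

Section~\ref{gal} proves Theorem~\ref{mt1}(i). The conditions are introduced
in Section~\ref{box}, and their splitting and canonization properties are
established in Sections~\ref{spl} and~\ref{can}. The forcing is defined in
Section~\ref{jfor}. Section~\ref{mod} analyses the $\OD$ sets of the
extension and proves Theorem~\ref{mt1}(ii). Section~\ref{lev} completes the
proofs of Theorems~\ref{mt2} and~\ref{mt3}, and Section~\ref{rem} contains
some consequences and a question.

\section{The Galois group}\label{gal}

We write $[x]$ for the $\eo$-class of $x$, and $[X]$ for the
$\eo$-saturation of $X\sq\dn$. The \emph{code} of a sequence in
$\omega^\omega$ is the characteristic function of its graph, viewed as a
point of $\dn$ by a recursive pairing. Two sequences are eventually equal
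iff their codes are $\eo$-equivalent.

A tuple $\bar C$ from $\cA$ belongs to a least $\OD$ set $o(\bar C)$,
which is finite and has no non-empty proper $\OD$ subset.

\begin{lemma}\label{orb}
$\Gal(\eo)$ is profinite, and the orbit of a tuple $\bar C$ is $o(\bar C)$.
\end{lemma}

\begin{proof}
Let $\pi$ belong to the compact space $\prod_{C\in\cA}o(C)$. If
$\pi\bar D\in o(\bar D)$ for all tuples $\bar D$, then $\pi$ is injective
and maps each finite set $o(C)$ into itself, so $\pi\in\Gal(\eo)$. The
converse is clear. Hence $\Gal(\eo)$ is closed in this space, and is
profinite.

Let $\bar C'\in o(\bar C)$. For any $\bar D$, the projection of
$o(\bar C\bar D)$ to the first coordinates is $\OD$, so it contains $\bar C'$.
Therefore the closed sets
$\{\pi:\pi\bar C=\bar C',\ \pi(\bar C\bar D)\in o(\bar C\bar D)\}$ are
non-empty. They form a directed family, and a common point is an element of
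$\Gal(\eo)$ sending $\bar C$ to $\bar C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt1}(i)]
Let $\phi:\Gal(\eo)\to G$ and $q:H\to G$ be as in the definition of
projectivity. The kernel of $\phi$ includes the pointwise stabilizer of a
finite non-empty $\OD$ subset of $\cA$. List this subset without repetition as
$\bar C=(C_0,\dots,C_{k-1})$. The group $\Sym(k)$ acts on $k$-tuples on the
right, by $(\bar Dg)_i=D_{g(i)}$. The equation $\pi\bar C=\bar C\chi(\pi)$
defines a continuous homomorphism $\chi:\Gal(\eo)\to\Sym(k)$, through which
$\phi$ factors. Replacing $G$ by the range of $\chi$ and $H$ by the fibre
product, we may assume that $\phi=\chi$ and that $\phi$ is onto $G\le\Sym(k)$. We
also take $H\sq\omega$.

By Lemma~\ref{orb}, $\bar CG=o(\bar C)$. So the set
$Y=\{\bar x\in(\dn)^k:[\bar x]\in\bar CG\}$ is $\OD$, where $[\bar x]$ is
the tuple of classes. For $\bar x,\bar y\in Y$ let $\gamma(\bar x,\bar y)$ be
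the unique $g\in G$ with $[\bar y]=[\bar x]g$. Then
$\gamma(\bar x,\bar y)\gamma(\bar y,\bar z)=\gamma(\bar x,\bar z)$.

Define $\mu_m\bar x\in Y$ by replacing the first $m$ digits of every
coordinate of $\bar x$ by zeros, and taking the lexicographically least
$G$-translate of the result. Then $\mu_{m+1}\mu_m=\mu_{m+1}$, and any
$\bar x,\bar y\in Y$ satisfy $\mu_m\bar x=\mu_m\bar y$ for all large $m$. Put
\[
g_0(\bar x)=\gamma(\bar x,\mu_0\bar x),\qquad
g_{m+1}(\bar x)=\gamma(\mu_m\bar x,\mu_{m+1}\bar x).
\]
Fix a map $s:G\to H$ with $qs=\mathrm{id}$, and let
$h_m(\bar x)=s(g_0(\bar x))\cdots s(g_m(\bar x))$, so that
$q(h_m(\bar x))=\gamma(\bar x,\mu_m\bar x)$. Since
$g_m(\bar x)=g_m(\bar y)$ for all large $m$, the product
$h_m(\bar x)h_m(\bar y)^{-1}$ has an eventual value $\beta(\bar x,\bar y)$,
and $q(\beta(\bar x,\bar y))=\gamma(\bar x,\bar y)$.

For $h\in H$ let $D(\bar x,h)$ be the $\eo$-class of the code of
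$m\mapsto h_m(\bar x)^{-1}h$. Then
\[
D(\bar x,h)=D(\bar y,h')\iff h=\beta(\bar x,\bar y)h'.
\]
Hence $W=\{D(\bar x,h):\bar x\in Y,\ h\in H\}$ is an $\OD$ set of exactly
$|H|$ classes, and $W\sq\cA$. The formula
$D(\bar x,h)\cdot h'=D(\bar x,hh')$ defines a free transitive $\OD$ action
of $H$ on $W$. The formula $\tau(D(\bar x,h))=[\bar x]q(h)$ defines an $\OD$
map of $W$ onto $\bar CG$, with $\tau(D\cdot h)=\tau(D)q(h)$.

Fix $D\in W$ with $\tau(D)=\bar C$, and define $\psi(\pi)\in H$ by
$\pi D=D\cdot\psi(\pi)$. Every $\pi\in\Gal(\eo)$ commutes with the action of
$H$, so $\psi$ is a continuous homomorphism. It also commutes with $\tau$,
so $\pi\bar C=\bar Cq(\psi(\pi))$. Thus $q\psi=\phi$.
\end{proof}

\begin{corollary}[ZFC]\label{cyc}
If there is a Groszek--Laver pair of\/ $\eo$-classes, then for every $k\ge1$
the action of\/ $\dZ/2^k\dZ$ on itself has an $\OD$ copy consisting of\/
$\eo$-classes.
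\end{corollary}

\begin{proof}
Apply the construction above to the pair, with $H=\dZ/2^k\dZ$. No proper
subgroup of $H$ maps onto $\Sym(2)$, so $\psi$ is onto. By Lemma~\ref{orb},
$W$ is as required.
\end{proof}

\section{Large boxes}\label{box}

Fix a countable group $\Lambda$, with domain included in $\omega$, and normal
subgroups $N_0\supseteq N_1\supseteq\cdots$. Their cosets are the basic open
sets of a group topology on $\Lambda$. Let $p$ be a real coding the group
and the sequence. Two cases will be used.
\begin{itemize}
\item \emph{The free case.} $\Lambda$ is free on $\aleph_0$ generators, all
$N_j$ are trivial, and $p$ is recursive.
\item \emph{The projective case.} $\Lambda$ is a dense subgroup of a second
countable projective profinite group $\Gamma$, with the induced topology.
Thus $\Gamma=\varprojlim\Lambda/N_j$, and we call $p$ a code of $\Gamma$.
\end{itemize}
Recursively in $p$, list the elements of $\Lambda$ as $\lambda_k$ and the
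basic open sets as $O_k$, each infinitely often, and with $O_{2k}=N_k$.

A \emph{string} is a $0,1$-valued function on an interval $[m,m')$ of
integers. Juxtaposition denotes the union of functions on adjacent intervals.
For a string $s$ on $[m,m')$ put
$w(s)=\lambda_m^{s(m)}\cdots\lambda_{m'-1}^{s(m'-1)}$. If $x\Eo y$, let
\[
\alpha(x,y)=w(x\res m)\,w(y\res m)^{-1}\qquad\text{for all large }m.
\]
This is a \emph{cocycle}: $\alpha(x,y)\alpha(y,z)=\alpha(x,z)$. Write
$x^{(m)}=x\res[m,\infty)$. If $u,v\in2^m$ and $z,z'\in2^{[m,\infty)}$ are
eventually equal, then
\begin{equation}\label{conj}
\alpha(uz,uz')=g\,\alpha(vz,vz')\,g^{-1},\qquad\text{where }g=w(u)w(v)^{-1}.
\end{equation}

Restrictions and juxtaposition apply to sets elementwise, which gives meaning to
$X\res m$, $X^{(m)}$, $uX^{(m)}$, and so on. A \emph{portion} of $X\sq\dn$
is a non-empty set $X(u)=\{x\in X:u\subset x\}$, where $u\in2^{<\omega}$. A number
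$m$ is a \emph{cut} of $X$ if $uX^{(m)}\sq X$ for all $u\in X\res m$.

\begin{definition}
A \emph{box} is a non-empty closed set $X\sq\dn$ with infinitely many cuts.
It is \emph{large} if, for every portion $P$ of $X$ and every non-empty open
$O\sq\Lambda$, there are distinct $\eo$-equivalent $x,y\in P$ with
$\alpha(x,y)\in O$. Let $\dQ$ be the set of large boxes, ordered by
inclusion.

Write $Y\le^*X$ if $Y^{(m)}\sq X^{(m)}$ for some $m$, and hence for all
larger $m$. A box $Y$ is a \emph{version} of $X$ if $Y\le^*X\le^*Y$.
\end{definition}

Large boxes are perfect sets. The space $\dn$ is a large box, since every element
of $\Lambda$ occurs infinitely often among the $\lambda_k$.

\begin{lemma}\label{ver}
Let $X\in\dQ$.
\begin{enumerate}
\item[(i)] The versions of $X$ are the sets $AX^{(m)}$, where
$\varnothing\ne A\sq2^m$. They are countably many, belong to $\dQ$, and
include all portions of $X$.
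\item[(ii)] Let $Y\in\dQ$ and $Y\le^*X$. Then some version of\/ $Y$ is included
in $X$. If $x\in X\cap Y$, then $Y(x\res m)\sq X$ for all large $m$.
\item[(iii)] A box $Y$ is large provided that, for some $y\in Y$, the
requirement of largeness holds for all portions $Y(y\res m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every cut $m'\ge m$ of $X$ is a cut of $AX^{(m)}$, so this set is a version.
Conversely, a version $Y$ equals $(Y\res m)X^{(m)}$ for each sufficiently
large cut $m$ of $Y$. A portion of $X$ has this form for each sufficiently
large cut of $X$. Every portion of a version includes a set $uX^{(m)}$, so
largeness follows from \eqref{conj}.

(ii) Take a cut $m$ of $X$ with $Y^{(m)}\sq X^{(m)}$. Then
$uY^{(m)}\sq X$ for all $u\in X\res m$. This gives both claims.

(iii) Every portion includes a set $uY^{(m)}$, where $m$ is a cut. Apply
\eqref{conj} with $v=y\res m$.
\end{proof}

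\begin{definition}\label{sch}
A \emph{scheme} in $X\in\dQ$ consists of cuts $0=m_0<m_1<\cdots$ of $X$ and
distinct strings $v_k^0,v_k^1\in X\res[m_k,m_{k+1})$, $k<\omega$, such that
\[
w(r_kv_k^0)\,w(r_kv_k^1)^{-1}\in O_k,\qquad\text{where }
r_k=v_0^0\cdots v_{k-1}^0.
\]
The set $Y$ of all points $v_0^{i_0}v_1^{i_1}v_2^{i_2}\cdots$ is then a box
included in $X$. It is large by Lemma~\ref{ver}(iii), with
$y=\bigcup_kr_k$. Boxes obtained in this way are called \emph{standard}.
\end{definition}

\section{Splitting constructions}\label{spl}

The first lemma is in the style of Mycielski's theorem on perfect
independent sets.

\begin{lemma}\label{myc}
If $X\in\dQ$ and $R$ is meager in $X\times X$, then there is a standard box
$Y\sq X$ with $R\cap Y^2\sq\eo$. Consequently every set comeager in $X$
includes a member of\/ $\dQ$, and every Borel map from $X$ to a Polish space is
continuous on a member of\/ $\dQ$.
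\end{lemma}

\begin{proof}
Cover $R$ by an increasing sequence of closed nowhere dense sets $R_k\sq X^2$. We
build a scheme. Given $m_k$ and $r_k$, take distinct strings
$t^0,t^1\in X\res[m_k,m)$ for some $m$. After finitely many extensions we may
assume that $m$ is a cut and that
\[
\bigl(X(ut^i)\times X(u't^{1-i})\bigr)\cap R_k=\varnothing
\qquad(u,u'\in X\res m_k,\ i<2).
\]
Let $g_i=w(r_kt^i)$. By largeness there are eventually equal
$z^0,z^1\in X^{(m)}$ with
$\alpha(r_kt^0z^0,r_kt^0z^1)\in O_kg_1g_0^{-1}$. Multiplying by
$\alpha(r_kt^0z^1,r_kt^1z^1)=g_0g_1^{-1}$, we get
$\alpha(r_kt^0z^0,r_kt^1z^1)\in O_k$. Choose a cut $m_{k+1}>m$ beyond which
$z^0$ and $z^1$ agree, and let $v_k^i=(t^iz^i)\res[m_k,m_{k+1})$.

Two $\eo$-inequivalent points of the resulting box $Y$ differ on
$[m_k,m_{k+1})$ for infinitely many $k$. So the pair avoids all $R_k$.

If $C$ is comeager in $X$, take $R=(X\setminus C)\times X$. As $Y$ is
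uncountable, we get $Y\sq C$. Finally, a Borel map is continuous on a
comeager set.
\end{proof}

Call an equivalence relation $R\sq\eo$ on $X$ \emph{open} if, whenever
$x\mathrel Ry$ and $m$ is sufficiently large, we have
$(x\res m)z\mathrel R(y\res m)z$ for all $z$ such that both points lie in $X$.

\begin{lemma}\label{hom}
Let $R\sq\eo$ be an open equivalence relation on $X\in\dQ$. Suppose that for
every non-empty open $O\sq\Lambda$, every portion of $X$ contains distinct
$R$-equivalent points $x,y$ with $\alpha(x,y)\in O$. Then $R$ coincides with
$\eo$ on some $Y\in\dQ$, $Y\sq X$.
\end{lemma}

\begin{proof}
Again we build a scheme. Given $m_k$ and $r_k$, choose distinct
$R$-equivalent $x,y\in X(r_k)$ with $\alpha(x,y)\in O_k$. Let $m_{k+1}>m_k$ be
a cut which witnesses openness for $x,y$ and beyond which they agree. Let
$v_k^0,v_k^1$ be the restrictions of $x,y$ to $[m_k,m_{k+1})$.

We claim that $uz\mathrel Rr_kz$ for all $u\in Y\res m_k$ and
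$z\in X^{(m_k)}$. This is trivial for $k=0$. If it holds for $k$, then
$uv_k^iz\mathrel Rr_kv_k^iz\mathrel Rr_{k+1}z$ for all
$z\in X^{(m_{k+1})}$, which is the claim for $k+1$. So any two
$\eo$-equivalent points of $Y$ are $R$-equivalent.
\end{proof}

Say that $Y\in\dQ$ \emph{seals} a set $D\sq\dQ$ if there are infinitely many
$m$ such that each set $uY^{(m)}$, $u\in2^m$, is included in a member of $D$.
If $Y$ seals $D$ and $Y'\le^*Y$, then $Y'$ seals $D$ too.

\begin{lemma}[fusion]\label{fus}
Let $\cR\sq\dQ$ be closed under versions, let $X\in\cR$, and let
$D_j$, $j<\omega$, be dense subsets of $\cR$. Then some $Y\in\dQ$, $Y\sq X$,
seals every $D_j$.
\end{lemma}

\begin{proof}
We define a decreasing sequence of boxes $Y_k\in\cR$ and cuts $m_k$ of $Y_k$,
starting with $Y_0=X$ and $m_0=0$. Given these, put $A=Y_k\res m_k$ and
$T=Y_k^{(m_k)}$. Treat the pairs $(u,j)$, where $u\in2^{m_k}$ and $j\le k$, one
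at a time. Since $uT\in\cR$, there is $P\in D_j$ with $P\sq uT$; replace $T$
by $P^{(m_k)}$. With the final value of $T$, let $Y_{k+1}=AT\in\cR$. By
largeness there is a cut $m_{k+1}>m_k$ of $Y_{k+1}$ such that each $u\in A$
has distinct extensions $s,t\in Y_{k+1}\res m_{k+1}$ with
$w(s)w(t)^{-1}\in O_k$.

The set $Y=\bigcap_kY_k$ is the product of the finite sets
$Y_{k+1}\res[m_k,m_{k+1})$. So it is a box, and it is large by the choice of
the cuts. The numbers $m_k$, $k\ge j$, witness that $Y$ seals $D_j$.
\end{proof}

\section{Canonization}\label{can}

For trivial $\Lambda$, items (D2) and (D4) below are consequences of
\cite[Theorem 7.1]{ksz}. Item (D3) is the only place in the forcing
construction where projectivity is used.

\begin{proposition}\label{den}
Each of the following sets is open dense in $\dQ$.
\begin{enumerate}
\item[(D1)] For a Borel map $f:\dn\to\dn$: the set of all $Y$ such that
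$f\res Y$ is continuous, and $f(x)\Eo x$ whenever $x\in Y$ and $f(x)\in[Y]$.
\item[(D2)] For a Borel equivalence relation $F$ on $\dn$: the set of all $Y$
such that either $Y$ lies in one $F$-class or $F\cap Y^2\sq\eo$.
\item[(D3)] In the projective case, for a Borel cocycle $b:\eo\to H$ into a
finite group: the set of all $Y$ such that $b=\rho\circ\alpha$ on
$\eo\cap Y^2$ for some continuous homomorphism $\rho:\Lambda\to H$.
\item[(D4)] For trivial $\Lambda$ and a Borel equivalence relation
$R\sq\eo$ on $\dn$: the set of all $Y$ on which $R$ coincides with
equality or with $\eo$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets are clearly open. Let $X\in\dQ$.

(D1) By Lemma~\ref{myc} we may assume that $f\res X$ is continuous. The Borel
set $\{(x,y)\in X^2:f(x)\Eo y\}$ has countable vertical sections, so it is
meager by the Kuratowski--Ulam theorem. Apply Lemma~\ref{myc} to it.

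(D2) If an $F$-class is non-meager in $X$, then it is comeager in a portion,
and so includes a large box inside $X$. Otherwise $F$ is meager in $X^2$, and
Lemma~\ref{myc} applies.

(D3) By Lemma~\ref{myc} we may assume that the countably many maps
$x\mapsto b(x,x+\sigma)$ are continuous on $X$. Here $\sigma\in\dn$ has finitely many
nonzero digits, and addition is modulo $2$. It follows that
\begin{itemize}
\item[$(*)$] if $x,y\in X$, $x\Eo y$, and $m$ is sufficiently large, then
$\alpha$ and $b$ take the same values at every pair
$((x\res m)z,(y\res m)z)\in X^2$ as at $(x,y)$.
\end{itemize}
For a portion $P$ of $X$ and $j<\omega$, consider the following subset of the
finite group $\Lambda/N_j\times H$:
\[
K_j(P)=\{(\alpha(x,y)N_j,\,b(x,y)):x,y\in P,\ x\Eo y,\ x\ne y\}.
\]
By largeness it projects onto $\Lambda/N_j$. Call $P$ \emph{$j$-stable} if
$K_j(P')=K_j(P)$ for all portions $P'\sq P$. Every portion includes a
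$j$-stable one.

If $P$ is $j$-stable, then $K_j(P)$ is a subgroup. Indeed, let
$c,c'\in K_j(P)$, with $c$ attained at $(x,y)$. Take a cut $m$ as in $(*)$, so
large that $s=x\res m$ and $t=y\res m$ are distinct and $X(s),X(t)\sq P$.
By stability, $c'$ is attained at a pair $(tz,tz')$ in $X(t)$. Then $cc'$ is
attained at $(sz,tz')$.

Thus $|K_j(P)|/|\Lambda/N_j|$ is a positive integer when $P$ is $j$-stable.
Fix $j$ and a $j$-stable $P$ for which this integer has the least possible
value $d$. For $l\ge j$ let $K_l$ be the preimage of $K_j(P)$ in
$\Lambda/N_l\times H$; it has $d\,|\Lambda/N_l|$ elements. If $P'\sq P$ is a
portion, then $K_l(P')\sq K_l$. Passing to an $l$-stable portion of $P'$, we
see that $|K_l(P')|\ge d\,|\Lambda/N_l|$. Therefore
\begin{equation}\label{full}
K_l(P')=K_l\qquad\text{for all $l\ge j$ and all portions }P'\sq P.
\end{equation}

Apply the projectivity of $\Gamma$ to the epimorphism
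$K_j(P)\to\Lambda/N_j$. We obtain a continuous homomorphism
$\rho:\Lambda\to H$ with $(gN_j,\rho(g))\in K_j(P)$ for all $g\in\Lambda$. For
$x,y\in P$, let $x\mathrel Ry$ mean that $x\Eo y$ and
$b(x,y)=\rho(\alpha(x,y))$. This is an equivalence relation, and it is open by
$(*)$. Let $g\in\Lambda$, and let $l\ge j$ satisfy $N_l\sq\ker\rho$. By
\eqref{full}, every portion of $P$ contains distinct $x\Eo y$ with
$\alpha(x,y)\in gN_l$ and $b(x,y)=\rho(g)$, so that $x\mathrel Ry$. Now apply
Lemma~\ref{hom} to $P$.

(D4) As in (D3), we may assume that the truth value of each statement
$x\mathrel R(x+\sigma)$ is continuous on $X$. Then $R$ is open on $X$. Either
$R$ is equality on some portion, or Lemma~\ref{hom} applies.
\end{proof}

\section{Jensen's forcing}\label{jfor}

In this section the ground model $\rV$ satisfies $\diamondsuit$, and hence CH.
Fix an enumeration $\dQ=\{Q_\eta:\eta<\omega_1\}$ and a
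$\diamondsuit$-sequence $\langle S_\xi:\xi<\omega_1\rangle$, and put
$A_\xi=\{Q_\eta:\eta\in S_\xi\}$. Fix also a list
$\langle D_\xi:\xi<\omega_1\rangle$ of open dense subsets of $\dQ$ which
includes all the applicable sets (D1)--(D4).

\begin{definition}\label{tow}
We choose standard boxes $X_\xi$ by induction on $\xi<\omega_1$. Let
$\dP_\xi$ be the countable set of all versions of the boxes $X_\eta$,
$\eta<\xi$. We require that
\begin{enumerate}
\item[(a)] $X_\xi\le^*X_\eta$ for all $\eta<\xi$;
\item[(b)] $X_\xi$ seals $D_\xi$;
\item[(c)] if $\xi>0$ and $A_\xi$ is a dense subset of $\dP_\xi$, then
$X_\xi$ seals $A_\xi$.
\end{enumerate}
Let $\dP=\bigcup_{\xi<\omega_1}\dP_\xi$, ordered by inclusion.
\end{definition}

Such a choice is possible. For $\eta<\xi$ the set
$\{P\in\dP_\xi:P\le^*X_\eta\}$ is dense in $\dP_\xi$ by Lemma~\ref{ver}(ii),
and any box $Y$ that seals it satisfies $Y\le^*X_\eta$. So Lemma~\ref{fus} with
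$\cR=\dP_\xi$ gives a box satisfying (a) and (c); for $\xi=0$ take $\dn$.
Shrink it to satisfy (b), by Lemma~\ref{fus} with $\cR=\dQ$. Then shrink it to
a standard box, by Lemma~\ref{myc}.

Closed sets, Borel sets and Borel maps are reinterpreted in extensions
by their codes. Inclusions between boxes and between their tails are absolute.
So are the properties in (D1)--(D4), which are $\Pi^1_1$ once the
witnesses are fixed. In any extension, put
\[
Z=\bigcap_{\xi<\omega_1^{\rV}}[X_\xi],\qquad G_x=\{P\in\dP:x\in P\}.
\]

\begin{lemma}\label{gen}
The $\dP$-generic filters over $\rV$ are exactly the sets $G_x$, $x\in Z$.
Each of them meets every $D_\xi$. The forcing $\dP$ satisfies CCC.
\end{lemma}

\begin{proof}
First, every dense set $D\sq\dP$ in $\rV$ is sealed by some $X_\xi$. Indeed,
for a club of $\xi$ we have $\dP_\xi=\dP\cap\{Q_\eta:\eta<\xi\}$, and
$D\cap\dP_\xi$ is dense in $\dP_\xi$. For some such $\xi$ we also have
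$A_\xi=D\cap\dP_\xi$, and (c) applies.

Let $x\in Z$. Any two conditions are $\le^*$-comparable, so $G_x$ is a filter
by Lemma~\ref{ver}(ii). Suppose that $X_\xi$ seals a set $D$ which is open in
$\dP$ or in $\dQ$. For all large $m$ the version $(x\res m)X_\xi^{(m)}$
contains $x$, and for infinitely many $m$ it belongs to $D$. So $G_x$ is
generic and meets every $D_\xi$.

Conversely, let $G$ be generic. Since $\dP$ is closed under portions,
$\bigcap G$ is a singleton $\{x\}$. The conditions $P\le^*X_\xi$ are dense, so
$x\in Z$. As $G\sq G_x$ and $G_x$ is a filter, $G=G_x$.

Finally, let $B$ be a maximal antichain, and let $X_\xi$ seal its downward
closure $D$. By the above, every generic filter contains one of the countably
many versions of $X_\xi$ that lie in $D$. So a countable subset of $B$ is
pre-dense, and $B$ is countable.
\end{proof}

From now on $a\in\dn$ is $\dP$-generic over $\rV$.

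\begin{lemma}\label{only}
In $\rV[a]$, every real has the form $f(a)$ for a continuous
$f:\dn\to\dn$ coded in $\rV$, and $Z=[a]$. If $y\in\dn\setminus\rV$, then
$a\in\rV[y]$.
\end{lemma}

\begin{proof}
By CCC, each $y\in\dn$ is $f(a)$ for a Borel $f$ coded in $\rV$. Take
$Y\in G_a$ in the set (D1) for $f$. Since $Y$ is a retract of $\dn$, we may
assume that $f$ is continuous everywhere. As $Y$ is a version of some
$X_\xi$, we have $Z\sq[Y]$. So $y\in Z$ implies $y\Eo a$. The inclusion
$[a]\sq Z$ is obvious.

Now take $Y\in G_a$ in the set (D2) for the relation $f(x)=f(x')$. If $f$ is
constant on $Y$, then $y\in\rV$. Otherwise, by absoluteness, $\rV[y]$ contains
some $x\in Y$ with $f(x)=y$, and then $x\Eo a$.
\end{proof}

\section{The model}\label{mod}

We argue in $\rV[a]$, under the following assumption, which holds
automatically when $\rV=\rL$:
\begin{itemize}
\item[$(\dagger)$] the sequence $\langle X_\xi\rangle$ and each real of
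$\rV$ are $\OD$ in $\rV[a]$.
\end{itemize}
Then $Z$ and every condition are $\OD$, and every real is $\OD(a)$.

\begin{lemma}\label{od}
\begin{enumerate}
\item[(i)] If $B$ is $\OD$ and $a\in B$, then $P\cap Z\sq B$ for some
$P\in G_a$. In particular $Z$ has no $\OD$ elements.
\item[(ii)] Every $\OD$ cocycle from $Z^2$ to a finite group $H\sq\omega$ is
the restriction of a Borel cocycle $\eo\to H$ coded in $\rV$. Every $\OD$
equivalence relation on $Z$ is the restriction of a Borel equivalence
relation $R\sq\eo$ coded in $\rV$.
\item[(iii)] If $P\in G_a$ and $O\sq\Lambda$ is non-empty and open, then
$\alpha(a,x)\in O$ for some $x\in P\cap Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $x\in Z$ is generic, and $\rV[x]=\rV[a]$. So take $P\in G_a$ forcing
that the generic real satisfies the definition of $B$. The set $P\cap Z$ is
infinite, because $P$ is a perfect box. So $a$ is not $\OD$, and neither is
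any other element of $Z$.

(ii) Let $\beta$ be the cocycle. In $\rV$, for each $\sigma\in\dn$ with finitely
many nonzero digits, choose a countable maximal antichain of conditions deciding
$\beta(\dot a,\dot a+\sigma)$; use the value $1$ where the definition of $\beta$
fails. Let $b(x,x+\sigma)$ be the value decided by the first member of the
antichain that contains $x$, and $1$ if there is none. Then $b$ is Borel, and
$b=\beta$ on $Z^2$ as in (i). The set of all $x$ such that $b$ is a cocycle on
$[x]^2$ is an $\eo$-invariant Borel set, coded in $\rV$ and containing $a$.
Redefine $b$ to be $1$ outside this set. Equivalence relations are treated in
the same way, with equality as the default.

(iii) Let $P'\sq P$ be a condition. By largeness there are a cut $m$ of $P'$
and $s,t\in P'\res m$ with $w(s)w(t)^{-1}\in O$. Then $P'(s)$ forces that
$x=t\dot a^{(m)}$ is as required. So such conditions are dense below $P$.
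\end{proof}

A \emph{$\Lambda$-set} is a set $I\sq\omega$ in $\rV$ with an action of
$\Lambda$, also in $\rV$, whose stabilizers are open. For $x\in\dn$ and
$i\in I$, let $\theta(x,i)$ be the code of the sequence
\[
m\mapsto\langle x(m),\ w(x\res m)^{-1}i\rangle .
\]
By the definition of $\alpha$,
\begin{equation}\label{th}
\theta(x,i)\Eo\theta(y,j)\iff x\Eo y\ \text{ and }\ i=\alpha(x,y)j.
\end{equation}
Put $e^I_x(i)=[\theta(x,i)]$ and $W_I=\{e^I_x(i):x\in Z,\ i\in I\}$. Then
$W_I$ is an $\OD$ set of $\eo$-classes. Each $e^I_x$, $x\in Z$, is a
bijection $I\to W_I$, and
\begin{equation}\label{tr}
e^I_y(i)=e^I_x(\alpha(x,y)i)\qquad(x,y\in Z).
\end{equation}

\begin{lemma}\label{copy}
$W_I$ is an $\OD$ copy of the action of $\Lambda$ on $I$.
\end{lemma}

\begin{proof}
Write $e_x$ for $e_x^I$, and let $\Omega\sq I^k$ be an orbit. By \eqref{tr},
the image $e_x[\Omega]$ does not depend on $x\in Z$, so it is $\OD$. Suppose
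that $R$ is $\OD$, $\bar\imath\in\Omega$, and $e_a(\bar\imath)\in R$. By
Lemma~\ref{od}(i) there is $P\in G_a$ with $e_x(\bar\imath)\in R$ for all
$x\in P\cap Z$. Let $g\in\Lambda$. The stabilizer of $\bar\imath$ is open, so
Lemma~\ref{od}(iii) gives $x\in P\cap Z$ with
$\alpha(a,x)\bar\imath=g\bar\imath$. Then
$e_a(g\bar\imath)=e_x(\bar\imath)\in R$. Hence $e_a[\Omega]\sq R$.
\end{proof}

\begin{lemma}[the projective case]\label{fin}
Let $W$ be a finite $\OD$ set whose elements are $\OD(a)$. Then there is an
$\OD$ bijection $W_I\to W$ for some finite $\Lambda$-set $I$.
\end{lemma}

\begin{proof}
Let $k=|W|$. For $x\in Z$ we have $\OD(x)=\OD(a)$. Let $\varepsilon_x:k\to W$
enumerate $W$ according to the canonical wellordering of $\OD(x)$. Then
$\beta(x,y)=\varepsilon_x^{-1}\varepsilon_y\in\Sym(k)$ is an $\OD$ cocycle. By
Lemma~\ref{od}(ii) and (D3), there are $Y\in G_a$ and a continuous homomorphism
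$\rho:\Lambda\to\Sym(k)$ such that
\[
\varepsilon_y=\varepsilon_x\circ\rho(\alpha(x,y))\qquad(x,y\in Y\cap Z).
\]
Let $I$ be the set $k$ with the action $\rho$. By \eqref{tr}, the bijection
$\varepsilon_x\circ(e^I_x)^{-1}$ does not depend on $x\in Y\cap Z$. So it is
$\OD$.
\end{proof}

\begin{corollary}[the projective case]\label{iso}
$\Gal(\eo)\cong\Gamma$ in $\rV[a]$.
\end{corollary}

\begin{proof}
By \eqref{tr}, an equivariant map $\mu:I\to J$ of finite $\Lambda$-sets
induces an $\OD$ map $e_a^J\circ\mu\circ(e_a^I)^{-1}$ from $W_I$ to $W_J$.
Every element of $\Gal(\eo)$ commutes with these maps.

Regard $I_j=\Lambda/N_j$ as a $\Lambda$-set, and identify it with $W_{I_j}$ by
means of $e_a^{I_j}$. Right translations are equivariant. So each
$\pi\in\Gal(\eo)$ acts on $I_j$ as the left translation by some
$\phi_j(\pi)\in\Lambda/N_j$. The projections $I_{j+1}\to I_j$ are equivariant
too. So the $\phi_j$ combine into a continuous homomorphism
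$\phi:\Gal(\eo)\to\Gamma$. By Lemmas~\ref{copy} and~\ref{orb}, $\Gal(\eo)$ is
transitive on each $I_j$. Hence each $\phi_j$ is onto, and by compactness so is
$\phi$.

Suppose that $\phi(\pi)=1$. Any point $i$ of a finite $\Lambda$-set $I$ is in
the range of the equivariant map $gN_j\mapsto gi$, for $j$ large. So $\pi$
fixes $W_I$ pointwise. Every $\eo$-class is $\OD(a)$, so Lemma~\ref{fin} shows
that $\pi$ fixes all of $\cA$. Thus $\phi$ is a continuous bijection of compact
Hausdorff groups, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt1}(ii)]
Collapse the weight of $\Gamma$ to $\omega$, and then add a Cohen subset of
$\omega_1$. Now $\diamondsuit$ holds and $\Gamma$ is second countable. It is
still projective, since every continuous homomorphism to a finite group
factors through one of the original finite quotients. Carry out
Definition~\ref{tow} in the projective case. Let $A\sq\omega_1$ code the
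sequence $\langle X_\xi\rangle$ and an enumeration of the reals.

We use the standard coding into the continuum function, due to McAloon
\cite{mca}: there is a set forcing, adding no subsets of $\omega_1$, after which
\[
A=\{\xi<\omega_1:2^{\aleph_{\delta+\xi+1}}=\aleph_{\delta+\xi+2}\}
\]
for some ordinal $\delta$. Take this extension as $\rV$. As there are no new
subsets of $\omega_1$, the sequence $\langle X_\xi\rangle$ still satisfies
Definition~\ref{tow}. The forcing $\dP$ is CCC and has size $\aleph_1$, so it
preserves the displayed equation. Hence $(\dagger)$ holds in $\rV[a]$, and
Corollary~\ref{iso} applies.
\end{proof}

\begin{lemma}\label{lm}
Suppose that $\rV=\rL$ and $\Lambda$ is trivial. If $y\ne y'$ are sets in
$\rL[a]$, then some $\OD$ set contains $y$ but not $y'$.
\end{lemma}

\begin{proof}
Let $y$ be the $\nu$th element in the canonical wellordering of $\rL[a]$. For
$x\in Z$, let $\Phi(x)$ be the $\nu$th element in that of $\rL[x]$. Then $\Phi$
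is $\OD$ and $\Phi(a)=y$. Apply Lemma~\ref{od}(ii) and (D4) to the relation
$\Phi(x)=\Phi(x')$. We get $Y\in G_a$ such that $\Phi$ is either constant or
injective on $Y\cap Z$. In the first case $\{y\}$ is $\OD$. In the second case
$y'$ has at most one preimage in $Y\cap Z$, and it is not $a$. So the $\OD$ set
$\Phi[Y(a\res m)\cap Z]$ is as required when $m$ is large.
\end{proof}

\section{The projective level}\label{lev}

Now let $\rV=\rL$, and fix $n\ge2$. A \emph{name} is a continuous map
$\dn\to\dn$ coded in $\rL$; constructible reals are identified with constant
names. We consider analytical formulas with variables over $\dn$ and with names
as parameters. Let $\varphi[x]$ be the result of replacing each name $f$ in
$\varphi$ by $f(x)$. A $\Sigma^1_{k+1}$ formula has the form
$\exists y\,\psi(y)$ with $\psi$ in $\Pi^1_k$. For $k\ge2$, a $\Pi^1_k$ formula
is the negation of a $\Sigma^1_k$ formula.

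\begin{definition}[in $\rL$; compare \cite{kl18}]
For $X\in\dQ$ and closed formulas, define:
\begin{itemize}
\item if $\varphi$ is $\Pi^1_1$, then $X\forc\varphi$ iff $\varphi[x]$ holds for
all $x\in X$;
\item if $\psi$ is $\Pi^1_k$, $k\ge1$, then $X\forc\exists y\,\psi(y)$ iff
$X\forc\psi(f)$ for some name $f$;
\item if $\varphi$ is $\Sigma^1_k$, $k\ge2$, then $X\forc\neg\varphi$ iff no
$Y\in\dQ$ with $Y\sq X$ satisfies $Y\forc\varphi$.
\end{itemize}
\end{definition}

The relation is preserved when $X$ shrinks. So the following sets are open
dense in $\dQ$:
\begin{enumerate}
\item[(D5)] for a closed $\Sigma^1_k$ formula $\varphi$, $2\le k<n$: the set of
all $X$ such that $X\forc\varphi$ or $X\forc\neg\varphi$.
\end{enumerate}

\begin{lemma}\label{def}
Definition~\ref{tow} can be carried out so that the list
$\langle D_\xi\rangle$ includes all sets {\rm(D5)}, and $Z$ is $\Pi^1_n(p)$ in
$\rL[a]$.
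\end{lemma}

\begin{proof}
Argue first in $\rL$, coding closed sets by trees. The set $\dQ$ and the
relations $\sq$ and $\le^*$ are arithmetical in $p$, and being standard is
$\Sigma^1_1(p)$. By induction on $k$, the relation $X\forc\varphi$ is
$\Pi^1_k(p)$ for $\Pi^1_k$ formulas and $\Sigma^1_k(p)$ for $\Sigma^1_k$
formulas, uniformly in $\varphi$. So the sets (D5) are uniformly
$\Sigma^1_n(p)$. The sets (D1)--(D4) are uniformly $\Sigma^1_2(p)$ in the codes
of $f,F,b,R$, and being a code of an object of the required kind is $\Pi^1_1$.
Hence there is a single $\Sigma^1_n(p)$ set of pairs $(d,Y)$ whose sections are
the sets (D1)--(D5) together with $\dQ$, the latter being assigned to all
unsuitable $d$. Let $D_\xi$ be its section at the $\xi$th real in $<_\rL$.

Enumerate $\dQ$ according to $<_\rL$, and use Jensen's $\diamondsuit$-sequence,
which is $\Delta_1$ over $\HC=\rL_{\omega_1}$. Recall that a set of reals is
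$\Sigma^1_n(p)$ iff it is $\Sigma_{n-1}(p)$ over $\HC$. The requirements of
Definition~\ref{tow} are then a $\Sigma_{n-1}(p)$ relation between
$\langle X_\eta:\eta<\xi\rangle$ and $X_\xi$. It is uniformized by a
$\Sigma_{n-1}(p)$ function: take the $<_\rL$-least pair consisting of a value and
a witness. Recursion along this function makes $\xi\mapsto X_\xi$ a
$\Sigma_{n-1}(p)$ map over $\rL_{\omega_1}$.

In $\rL[a]$, the cardinal $\omega_1$ is preserved and $\rL_{\omega_1}$ is
$\Sigma_1$ over $\HC$. So the map is still $\Sigma_{n-1}(p)$ over $\HC$. Since
\[
x\in Z\iff\forall\xi<\omega_1\ \forall X\ (X=X_\xi\Rightarrow x\in[X]),
\]
the set $Z$ is $\Pi_{n-1}(p)$ over $\HC$, that is, $\Pi^1_n(p)$.
\end{proof}

We assume from now on that $\dP$ is chosen in this way.

\begin{lemma}\label{truth}
Let $\varphi$ be a closed formula in $\Pi^1_k$, $1\le k<n$, or in $\Sigma^1_k$,
$2\le k\le n$. Then $\varphi[a]$ holds in $\rL[a]$ iff $X\forc\varphi$ for some
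$X\in G_a$.
\end{lemma}

\begin{proof}
Let $\varphi$ be $\Pi^1_1$. If $X\in G_a$ and $X\forc\varphi$, then $\varphi[a]$
holds by absoluteness. Conversely, if $\varphi[a]$ holds, then $a$ belongs to a
Borel constituent $B$ of $\{x:\varphi[x]\}$. Its index is countable in $\rL$, so
$B$ is coded in $\rL$. Apply (D2) to the equivalence relation with classes $B$
and $\dn\setminus B$. The second alternative of (D2) is impossible, since
conditions are uncountable. So some $X\in G_a$ is included in $B$, and
$X\forc\varphi$.

The step from $\Pi^1_k$ to $\Sigma^1_{k+1}$ follows from Lemma~\ref{only}. Let
$\varphi$ be $\Sigma^1_k$, $2\le k<n$. By (D5), some member of $G_a$ forces
$\varphi$ or $\neg\varphi$ in the sense of $\forc$. As $G_a$ is a filter, the two
cases exclude each other. So the claim for $\neg\varphi$ follows from the claim
for $\varphi$.
\end{proof}

The relation $\forc$ has many more symmetries than $\dP$.

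\begin{lemma}\label{sym}
Every member of $G_a$ includes some $X\in G_a$ with the following property.
There are uncountably many $c\in\dn\cap\rL$ such that the translation
$\tau(x)=x+c$ maps $X$ onto itself, and maps large boxes inside $X$ to large
boxes.
\end{lemma}

\begin{proof}
Let the given condition be a version of $X_\xi$, and let $m_k,v_k^i$ be a
scheme for $X_\xi$. For $l$ large, $X=(a\res m_l)X_\xi^{(m_l)}$ contains $a$ and is
included in the given condition. Let $S\in\rL$ be any set of even numbers
$\ge l$. Let $c$ equal $v_k^0+v_k^1$ on $[m_k,m_{k+1})$ for $k\in S$, and $0$
elsewhere. Then $\tau$ interchanges $v^0_k$ and $v^1_k$ for $k\in S$, so
$\tau[X]=X$. Distinct sets $S$ give distinct $c$.

Let $Y\sq X$ be a large box. Then $\tau[Y]$ is a box with the same cuts. For
even $k$ we have $O_k=N_{k/2}$, so $w(v_k^0)\equiv w(v_k^1)$ modulo the normal
subgroup $N_{k/2}$. Fix $j$, a number $k\ge\max(2j,l)$, and $u\in Y\res m_k$.
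Put $g=w(u+c\res m_k)\,w(u)^{-1}$. For $\eo$-equivalent $x,y\in Y(u)$ we obtain
\[
\alpha(\tau x,\tau y)\equiv g\,\alpha(x,y)\,g^{-1}\pmod{N_j}.
\]
So every coset of $N_j$ is attained by $\alpha$ on distinct points of
$\tau[Y(u)]$. For each $j$, every portion of $\tau[Y]$ includes a set of this
form. Hence $\tau[Y]$ is large.
\end{proof}

\begin{corollary}\label{opt}
The statement of Theorem~\ref{mt2}(ii) holds in $\rL[a]$.
\end{corollary}

\begin{proof}
Let $A=\{y:\varphi(y)\}$, where $\varphi$ is $\Sigma^1_n$ with constructible
parameters. Let $y=f(a)\in A$, where $f$ is a name, and suppose that the
$\mathsf E$-class of $y$ has no constructible element. We show that $A$ meets
uncountably many classes.

Let $x\mathrel Fx'$ mean $f(x)\rE f(x')$. By Lemma~\ref{truth} there is
$X\in G_a$ with $X\forc\varphi(f)$. We may assume that $X$ is in the set (D2) for
$F$ and is as in Lemma~\ref{sym}. If $X$ lay in one $F$-class, we would have
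$y\rE f(x)$ for a constructible $x\in X$. So $F\cap X^2\sq\eo$.

Let $c$ and $\tau$ be as in Lemma~\ref{sym}. For a formula $\psi$, let
$\psi^\tau$ be obtained by replacing each name $h$ by $h\circ\tau$. The
involution $\tau$ permutes both the names and the large boxes $Y\sq X$. So, by
induction on $\psi$, we have $Y\forc\psi$ iff $\tau[Y]\forc\psi^\tau$, for all
such $Y$. In particular $X\forc\varphi(f\circ\tau)$. By Lemma~\ref{truth},
$f(a+c)\in A$.

The points $a+c$ belong to $X$, and there are uncountably many of them because
$\omega_1$ is preserved. So they lie in uncountably many $\eo$-classes, and their
$f$-images lie in uncountably many $\mathsf E$-classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
Use the free case. The extension is CCC and minimal by Lemmas~\ref{gen}
and~\ref{only}, and (ii) is Corollary~\ref{opt}.

To prove (i), assume that $M$ has universe $I\sq\omega$. In $\rL$, map $\Lambda$
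homomorphically onto a dense subgroup of $\Aut(M)$. This makes $I$ a
$\Lambda$-set with the same orbits on tuples as $\Aut(M)$; these orbits are
absolute. If $M$ is finite, choose the action to be recursive. By
Lemma~\ref{copy}, $W_I$ is an $\OD$ copy of $M$.

Let $\mathsf E$ be non-smooth, with a code $d\in\rL$. By the Glimm--Effros
dichotomy \cite{hkl}, there is a continuous $\vartheta:\dn\to\dn$ such that
$x\Eo x'$ iff $\vartheta(x)\rE\vartheta(x')$. This property of $\vartheta$ is
$\Pi^1_1(d)$. So by the Kond\^o--Addison theorem we can take $\vartheta$ to be
$\Delta^1_2(d)$, and hence constructible. The induced injection of $\eo$-classes
into $\mathsf E$-classes is $\OD$. It carries $W_I$ onto an $\OD$ copy of $M$.
By \eqref{th} and the $\eo$-invariance of $Z$, a real $y$ belongs to the union
of this copy iff
\begin{equation}\label{un}
\exists x,i\ \bigl(y\rE\vartheta(\theta(x,i))\bigr)\ \wedge\
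\forall x,i\ \bigl(y\rE\vartheta(\theta(x,i))\Rightarrow x\in Z\bigr).
\end{equation}
By Lemma~\ref{def}, this is $\Pi^1_n$ in $d$, $\vartheta$, and the action. The
parameter $\vartheta$ can be eliminated, since it is $\Delta^1_2(d)$. If $M$ is
finite and $\mathsf E$ is $\Delta^1_1$, the remaining parameters can be taken
recursive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt3}]
Use the projective case. The opening claims follow from Lemmas~\ref{gen},
\ref{only}, \ref{od}(i), \ref{def} and Corollary~\ref{opt}. Finite continuous
$\Gamma$-sets are the same as finite $\Lambda$-sets, with the same orbits on
tuples. Their actions factor through some $\Lambda/N_j$, and so are recursive in
$p$. Thus (i) follows from Lemma~\ref{copy} and \eqref{un}, with
$\mathsf E=\eo$ and $\vartheta$ the identity. Every set in $\rL[a]$ is $\OD(a)$,
so (ii) follows from Lemma~\ref{fin} and Corollary~\ref{iso}. Finally, (iii) is
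Lemma~\ref{lm}.
\end{proof}

\section{Concluding remarks}\label{rem}

(I) Let $S\in\rL$ be a set of primes, and apply Theorem~\ref{mt3} to the
projective group $\prod_{\ell\in S}\dZ_\ell$, where $\dZ_\ell$ is the group of
$\ell$-adic integers. In the extension, a minimal non-empty $\OD$ set of finite
size $k$ exists iff all prime divisors of $k$ belong to $S$. In that case there
is one consisting of $\eo$-classes. So there may be Groszek--Laver pairs of
$\eo$-classes but no such triples, or triples but no pairs. By
Corollary~\ref{cyc}, however, there cannot be pairs without quadruples. If $S$ is
empty, then every finite $\OD$ set consists of $\OD$ elements, although a
countable $\Pi^1_n$ set of reals has none.

(II) The last remark of \cite{gkl} asks about ground models other than $\rL$ and
$\rL[x]$. Theorem~\ref{mt1}(ii) works over any ground model, but it gives only
ordinal definability, with no projective bound. For a group of uncountable
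weight its proof collapses cardinals. We do not know whether this can always be
avoided.

(III) One can define $\Gal(\mathsf E)$ in the same way for any Borel equivalence
relation coded in $\rL$. In the model of Theorem~\ref{mt3}, the proof of
Corollary~\ref{iso} gives $\Gal(\mathsf E)\cong\Gamma$ for every non-smooth
$\mathsf E$ of this kind. The proof of Theorem~\ref{mt1}(i), on the other hand,
uses the approximation of $\eo$ by finite equivalence relations, and we have no
analogue of it in general.

\begin{question}
Can the Galois group of the algebraic countable sets of reals fail to be
projective? In particular, can it have order two?
\end{question}

\end{document}
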